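\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PRK}{\lambda^{\mathrm{PRK}}}
\newcommand{\absd}{\mathrel{\blacktriangleright\!\!\blacktriangleleft}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\Neg}{\mathsf{N}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\Op}{\mathsf{O}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\sle}{\sqsubseteq_{\mathrm{s}}}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\sub}[2]{\{#1:=#2\}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\plug}[2]{#1\langle #2\rangle}

\title{Separation and Identity of Proofs\\ for Unrestricted Classical Cut Elimination}
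\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical cut elimination is not confluent, and the equivalence generated by
its steps identifies all proofs of a sequent. We study the identity of proofs
that it induces when no step is forbidden and proofs are compared by the
finite trees to which they reduce in each context. For first-order logic, we
prove that this equivalence is decidable, that three rules axiomatize it
completely, and that it coincides with mutual simulation of finite normal
forms. The normal forms come from the confluent $\PRK$-calculus of Barenbaum
and Freund. We show that one $\PRK$ normal form encodes exactly the cut-free
proofs reachable under all strategies. The results extend to second-order
logic if the separating contexts may be untyped.
\end{abstract}

\section{Introduction}

When are two proofs the same? For intuitionistic logic, the standard answer is
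that they should have the same normal form~\cite{Prawitz}. In the implicational
fragment, observation confirms this answer: by the {\bf separation theorems} of
B\"ohm~\cite{Bohm} and Statman~\cite{Statman}, terms with different
$\beta\eta$-normal forms can be told apart by a context, and in the simply
typed case it suffices to look at binary trees. Identity of proofs is thus
both a decidable syntactic relation and a statement about behavior.

For {\bf classical logic} this picture breaks down. Lafont's
example~\cite[Appendix~B]{GLT} combines any two proofs of a sequent into one
that reduces to both, so cut elimination cannot be read as an equality. The
usual remedy is to forbid one of the two reductions, as in
$\lambda\mu$~\cite{Parigot} and in polarized systems~\cite{Girard,DJS}.
Whether the difficulty can be overcome in a natural way without breaking the
symmetry is a long-standing question; see~\cite{Massaioli} for a discussion.

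In this paper we keep all reductions. We work with the symmetric term
notation for the sequent calculus~\cite{BB,CH,Wadler}, and we call two proofs
{\bf contextually equivalent} if, in every context, they reduce to the same
finite trees. The quantification over contexts cannot be dropped, because
having the same cut-free forms is not a congruence. It is also not clear in
advance that it can be made finite. Each side of a cut may receive the other
side as an argument and cut it again at the same formula, so formulas do not
bound the length of an interaction.

\subparagraph{Proofs and refutations}
Our tool is the $\PRK$-calculus of Barenbaum and Freund~\cite{BF21,BF23}, a
calculus for classical logic that is symmetric, confluent and strongly
normalizing. Its authors left open how it relates, computationally, to the
other classical calculi. When a proof $t$ meets a refutation $s$ in $\PRK$,
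each is applied to the other and both results are kept. We show that these are
precisely the two sides of Lafont's critical pair. Moreover, the normal form
keeps the information that cut-free proofs lose, namely what is passed to a
hypothesis that might later take control.

\subparagraph{Contributions and structure of this paper}
Section~\ref{sec:calculus} presents the calculus and contextual equivalence.
\begin{itemize}
\item In Section~\ref{sec:prk} we show that $\PRK$ {\bf determinizes cut
  elimination without loss}: the cut-free forms of a proof are exactly the
  selections from one normal form, which we call its prime form
  (Thm.~\ref{thm:lossless}).
\item In Section~\ref{sec:theory} we give an {\bf inequational theory} with
  three rules and prove it sound.
\item In Section~\ref{sec:sim} we define a {\bf decidable simulation} on
  prime forms.
\item In Section~\ref{sec:sep} we prove a {\bf separation theorem}. Our main
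  result follows (Thm.~\ref{thm:main}): the contextual preorder, the
  inequational theory and the simulation {\bf coincide}. In particular,
  contextual equivalence of first-order classical proofs is {\bf decidable}.
\item In Section~\ref{sec:concl} we discuss related work and the limits of the
  result.
\end{itemize}

\section{Unrestricted Classical Cut Elimination}\label{sec:calculus}

In this section we fix the calculus and the notion of observation.

\subparagraph{Syntax of types}
Formulas are built from atoms by $A\land B$, $A\lor B$, $\neg A$,
$\forall a.A$ and $\exists a.A$. We treat two logics together. In the
{\em first-order} case, $a$ is an individual variable and a {\em witness} $w$
is a first-order term. In the {\em second-order} case, $a$ is a propositional
variable and a witness is a formula. A {\em type} $P$ is an affirmation
$A^\oplus$ or a denial $A^\ominus$, and $P^\sim$ is $P$ with its sign flipped.

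\subparagraph{Syntax of terms}
{\em Terms}, {\em values} and {\em commands}, collectively {\em phrases}, are
given by
\[
  t,s ::= x \mid \mu x.c \mid V
  \qquad
  V,W ::= \pair{t}{s} \mid \inj_i(t) \mid \Neg t \mid \lambda a.t \mid \pair{w}{t}
  \qquad
  c,d ::= t\star s .
\]
Every term has a sign. Variables have fixed signs, $\mu x.c$ has the sign
opposite to $x$, and $\Neg t$ has the sign opposite to $t$. The other values
have the sign of their components, which must agree in a pair. The two sides
of a {\em cut} $t\star s$ must have opposite signs, and we identify $t\star s$
with $s\star t$. Phrases are not assumed to be typed unless we say so.

\subparagraph{The type system}
The typing rules are the following, together with the duals of the last five,
obtained by flipping all signs and exchanging $\land$ with $\lor$ and
$\forall$ with $\exists$.
\[
  \frac{}{\Gamma,x:P\vdash x:P}
  \qquad
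  \frac{\Gamma\vdash t:P\quad\Gamma\vdash s:P^\sim}{\Gamma\vdash t\star s}
  \qquad
  \frac{\Gamma,x:P^\sim\vdash c}{\Gamma\vdash\mu x.c:P}
\]
\[
  \frac{\Gamma\vdash t:A^\oplus\quad\Gamma\vdash s:B^\oplus}
       {\Gamma\vdash\pair{t}{s}:(A\land B)^\oplus}
  \qquad
  \frac{\Gamma\vdash t:A_i^\oplus}{\Gamma\vdash\inj_i(t):(A_1\lor A_2)^\oplus}
  \qquad
  \frac{\Gamma\vdash t:A^\ominus}{\Gamma\vdash\Neg t:(\neg A)^\oplus}
\]
\[
  \frac{\Gamma\vdash t:A^\oplus\quad a\text{ not free in }\Gamma}
       {\Gamma\vdash\lambda a.t:(\forall a.A)^\oplus}
  \qquad
  \frac{\Gamma\vdash t:A\sub{a}{w}^\oplus}
       {\Gamma\vdash\pair{w}{t}:(\exists a.A)^\oplus}
\]
A {\em proof} is a typed command of this grammar. If $\Gamma$ affirms
$A_1,\dots,A_n$ and denies $B_1,\dots,B_m$, it proves the sequent
$A_1,\dots,A_n\vdash B_1,\dots,B_m$. A cut between a variable and a variable
or a value stands for an axiom or a logical rule.

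\subparagraph{Reduction}
The {\em root steps} are
\[
\begin{array}{r@{\ }c@{\ }l@{\qquad}r@{\ }c@{\ }l}
  (\mu x.c)\star s &\mapsto& c\sub{x}{s} &
  \pair{t_1}{t_2}\star\inj_i(s) &\mapsto& t_i\star s\\
  \Neg t\star\Neg s &\mapsto& t\star s &
  (\lambda a.t)\star\pair{w}{s} &\mapsto& t\sub{a}{w}\star s
\end{array}
\]
and $\to$ is their closure under contexts. The first rule {\em opens}
$\mu x.c$; the others are {\em logical}. Typing is preserved, by the usual
substitution lemmas. A {\em cut-free form} of a typed phrase is a $\to$-normal
reduct. A cut between two $\mu$-abstractions has two root steps, and neither
has priority. In particular, writing $\_$ for an unused variable, Lafont's
example is the {\em sum}
\[
  c+d \;:=\; (\mu\_.c)\star(\mu\_.d),
\]
whose root steps lead to $c$ and to $d$.

An {\em open cut} is a command $x\star s$, and $x$ is called a {\em head} of
it. A cut between two variables has two heads. We write $\Op(c)$ for the set
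of open cuts $o$ such that $c\mapsto^* o$. Note that $x\star\mu y.d$ is an open
cut and also has a root step. If there is no infinite sequence of root steps
from $c$, then $\Op(c)$ is finite, since a command has at most two root steps.

\subparagraph{Observations}
To observe proofs we add commands $f_w(c_1,\dots,c_n)$, called {\em outputs}.
There are infinitely many symbols $f$ of each arity $n\geq0$, and the witness
label $w$ is optional. An output has no root step, and it is typed if its
arguments are. A phrase without outputs is {\em pure}. A {\em tree} $T$ is a
command made of outputs only. Outputs can be encoded by hypotheses; see
Cor.~\ref{cor:pure}.

As an auxiliary device we also allow {\em indexed variables} $x[w]$. They are
never bound, and they count as variables. A {\em substitution} $\sigma$
simultaneously replaces witness variables by witnesses and variables by terms
of the same sign. For an indexed variable it supplies an abstraction $(a)t$,
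and then $x[w]\sigma=t\sub{a}{w\sigma}$. Root steps are stable under
substitution.

\begin{definition}[Contextual preorder]
We write $c\sqsubseteq c'$ if $\plug{C}{c}\to^*T$ implies
$\plug{C}{c'}\to^*T$, for every tree $T$ and every command $C$ with a hole for
a command. The context $C$ may capture variables. We write $c\approx c'$ if
$c\sqsubseteq c'$ and $c'\sqsubseteq c$.
\end{definition}

Thus $\approx$ is the largest congruence that preserves the set of trees to
which a command reduces. Its definition is invariant under flipping all signs.

\section{Determinizing Cut Elimination in $\PRK$}\label{sec:prk}

In this section we translate proofs into $\PRK$ and show that the normal form
of the translation contains exactly their cut-free forms.

\subparagraph{The $\PRK$-calculus}
We recall the part of~\cite{BF23} that we need, ignoring the type annotations
on variables and absurdities, which do not affect reduction. The types
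$A^\oplus,A^\ominus$ are now called {\em weak}, and there are also
{\em strong} types $A^+,A^-$. Values are formed by the rules of
Section~\ref{sec:calculus}, with weak premises but a strong conclusion. If
$u:A^+$ under $x:A^\ominus$, then $\bigcirc x.u:A^\oplus$. If $t:A^\oplus$ and
$s:A^\ominus$, then $t\bullet s:A^+$. Both rules have duals. If $u:A^+$ and
$v:A^-$, the {\em absurdity} $u\absd v$ has any type. For weak terms of
opposite types, with $t$ the positive one, put
\[
  t\bowtie s \;=\; s\bowtie t \;:=\; (t\bullet s)\absd(s\bullet t).
\]
The reduction rules for these constructors are
$(\bigcirc x.u)\bullet s\to u\sub{x}{s}$, and $V\absd W\to t\bowtie s$ for each
logical rule $V\star W\mapsto t\star s$. We do not use the optional $\eta$-rule.

\begin{theorem}[{Barenbaum and Freund~\cite[Sections~2 and~4]{BF23}}]
Reduction of typed terms of second-order $\PRK$ is confluent and strongly
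normalizing.
\end{theorem}

The same holds with first-order quantifiers. The rules remain orthogonal,
which gives confluence. For termination, replace atoms by a type variable,
individual quantifiers by vacuous second-order ones, and witnesses by a fixed
formula. This preserves typing and reduction steps. We write $\nf(u)$ for the
normal form of $u$.

\subparagraph{The translation}
For a pure typed phrase $e$, define $e^\circ$ by
\[
  x^\circ=x,\qquad
  (\mu x.c)^\circ=\bigcirc x.c^\circ,\qquad
  V^\circ=\bigcirc\_.V^{\mathrm v},\qquad
  (t\star s)^\circ=t^\circ\bowtie s^\circ,
\]
where $V^{\mathrm v}$ is $V$ with its components translated. Terms keep their
types, commands become absurdities, and the translation commutes with
substitution. The {\em open leaves} of a term are given by
$\Lf(u\absd v)=\Lf(u)\cup\Lf(v)$, $\Lf(x\bullet u)=\{x\bullet u\}$, and
$\Lf(u)=\varnothing$ otherwise.

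\begin{lemma}\label{lem:leaves}
If $c$ is a proof, there is no infinite sequence of root steps from $c$, and
\[
  \Lf(\nf(c^\circ))=\{\,x\bullet\nf(s^\circ)\mid x\star s\in\Op(c)\,\}.
\]
\end{lemma}
\begin{proof}
We use induction on the length of the longest reduction from $c^\circ$. If
both sides of $c$ are values, then by typing $c$ has exactly one root step
$c\mapsto c_1$. We have $c^\circ\to^+c_1^\circ$, and the induction hypothesis
applies.

Otherwise let $c=t\star s$, and consider the half $t^\circ\bullet s^\circ$ of
$c^\circ$.
\begin{itemize}
\item If $t=\mu x.d$, it reduces to the absurdity $c_1^\circ$, where
  $c\mapsto c_1$ is the step opening $t$.
\item If $t=x$, its normal form is $x\bullet\nf(s^\circ)$.
\item If $t$ is a value, it reduces to a value, which has no open leaves.
\end{itemize}
The other half is described symmetrically. An absurdity reduces only to
absurdities, so a half of one of the first two kinds never becomes a value. At
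least one half is of such a kind. Hence $\nf(c^\circ)$ is the absurdity formed
by the normal forms of the two halves. Each $c_1^\circ$ above is a subterm of a
proper reduct of $c^\circ$, so the induction hypothesis applies to $c_1$.
Finally, $\Op(c)$ is the union of the sets $\Op(c_1)$, together with $c$ itself
if $c$ is an open cut.
\end{proof}

A proof without root steps is an open cut, so $\Op(c)$ is not empty. We may
therefore read $\PRK$ normal forms back into the calculus of
Section~\ref{sec:calculus}.

\begin{definition}[Prime forms]
The {\em prime form} of a pure typed phrase $e$ is
$\widehat e:=\rho(\nf(e^\circ))$. Here $\rho(x)=x$, and for an absurdity $u$
\[
  \rho(\bigcirc x.u)=\mu x.\rho(u),\qquad
  \rho(u)=\sum_{x\bullet v\in\Lf(u)}x\star\rho(v),
\]
while $\rho(\bigcirc\_.V)$ is $V$ with $\rho$ applied to its components. Sums
are taken from left to right.
\end{definition}

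By Lem.~\ref{lem:leaves}, the summands of $\widehat c$ are the commands
$x\star\widehat s$ with $x\star s\in\Op(c)$. Write $|e|$ for the size of
$\nf(e^\circ)$. Then $|s|<|c|$ for these $s$, and the immediate subphrases of a
term $t$ have measure less than $|t|$. By induction on this measure,
$\widehat e$ is typed in the same way as $e$.

A {\em selection} of a prime form is obtained by choosing in each sum, from the
outside in, one summand $x\star u$ in which $u$ is not a $\mu$-abstraction.

\begin{theorem}[Lossless determinization]\label{thm:lossless}
The cut-free forms of a pure typed phrase $e$ are exactly the selections of
$\widehat e$.
\end{theorem}
\begin{proof}
We use induction on $|e|$. Reduction preserves the top constructor of a term,
so the case of terms follows from the induction hypothesis. For a command $c$,
it suffices to show that its cut-free forms are the commands $x\star n$ such
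that $x\star s\in\Op(c)$, $s$ is not a $\mu$-abstraction, and $n$ is a cut-free
form of $s$.

All these commands are cut-free forms of $c$. For the converse, we use
induction on the longest sequence of root steps from $c$. Consider a reduction
from $c$ to normal form. If it contains no root step, then the sides of $c$
have the same top constructors as in the normal form. So $c$ has no root step,
and it is an open cut of the required kind. Otherwise the reduction begins
$c\to^*c'\mapsto c''$, with no root step before $c'$. The same rule then
applies to $c$, giving $c\mapsto c_1\to^*c''$, and we apply the induction
hypothesis to $c_1$.
\end{proof}

So the result of any normalizing strategy, such as call-by-name or
call-by-value, can be read off the $\PRK$ normal form, and every selection is
the result of some reduction. The summands $x\star\mu y.d$ are never selected.
They are what a context sees when it replaces $x$ by a $\mu$-abstraction.

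\section{An Inequational Theory of Classical Proofs}\label{sec:theory}

In this section we give three rules for comparing commands and prove that they
are sound for $\sqsubseteq$.

\subparagraph{Evaluation}
Define $c\Downarrow T$ inductively: if $c\mapsto c_1$ and $c_1\Downarrow T$
then $c\Downarrow T$; and if $c_i\Downarrow T_i$ for all $i$, then
$f_w(c_1,\dots,c_n)\Downarrow f_w(T_1,\dots,T_n)$. Write $c\sle c'$ if
$c\sigma\Downarrow T$ implies $c'\sigma\Downarrow T$, for all $\sigma$ and $T$.
This is a preorder, and $c\mapsto c_1$ implies $c_1\sle c$.

\subparagraph{Challenges}
A {\em challenge} of a non-variable term $s$ is a pair $(r,d)$ from the
following table. We call $r$ a {\em pattern}. Its free variables, including
$a$ in the fifth line, are always chosen fresh.
\[
\begin{array}{l|l|l}
  s & r & d\\\hline
  \mu y.d & y & d\\
  \pair{t_1}{t_2} & \inj_i(y) & y\star t_i\qquad(i=1,2)\\
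  \inj_i(t) & \pair{y_1}{y_2} & y_i\star t\\
  \Neg t & \Neg y & y\star t\\
  \lambda a.t & \pair{a}{y} & y\star t\\
  \pair{w}{t} & \lambda a.y[a] & y[w]\star t
\end{array}
\]
In every case $r\star s\mapsto d$, and these steps are generic. To be precise,
call a side of a cut {\em active} in a root step if the step opens it or is
logical. If $s\sigma$ is active in a step $u\star s\sigma\mapsto c_1$, then
\begin{equation}\label{eq:generic}
  u=r\tau\quad\text{and}\quad c_1=d\tau
\end{equation}
for a challenge $(r,d)$ of $s$. Here $\tau$ extends $\sigma$ by sending the
variables of $r$ to $u$ itself in the first line, and to the components of $u$
in the others.

\begin{lemma}[Replacement]\label{lem:replace}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $e,e'$ are commands and $e\sle e'$.
\item[(b)] $e,e'$ are terms of the same sign, $e$ is not a variable, and
  $d\sle r\star e'$ for every challenge $(r,d)$ of $e$.
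\end{enumerate}
Then $\plug{C}{e}\sle\plug{C}{e'}$ for every command $C$ with a hole of the
appropriate kind.
\end{lemma}
\begin{proof}
Let $\R$ be the least relation on phrases closed under two rules.
\begin{itemize}
\item {\em Compatibility.} Each variable is related to itself. Phrases with the
  same top constructor, including binders and witnesses, are related if their
  immediate subphrases are.
\item {\em Replacement.} $e\sigma\R e'\sigma'$ whenever $\sigma\R\sigma'$,
  meaning that $\sigma,\sigma'$ agree on witness variables and have related
  images on the other variables.
\end{itemize}
The relation is reflexive. It is also substitutive: $p\R p'$ and $\tau\R\tau'$
imply $p\tau\R p'\tau'$. This follows by induction on the derivation of
$p\R p'$, first for substitutions of witnesses only, which is needed for
indexed variables, and then in general. For the second rule one uses
$(e\sigma)\tau=e(\sigma\tau)$. In particular
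$\plug{C}{e}\sigma\R\plug{C}{e'}\sigma$.

It remains to show that $c\Downarrow T$ and $c\R c'$ imply $c'\Downarrow T$. We
use induction on the height of the derivation of $c\Downarrow T$.

Suppose first that $c\R c'$ by compatibility. If $c$ is an output, apply the
induction hypothesis to its arguments. Otherwise $c=u\star t\mapsto c_1$ with
$c_1\Downarrow T$, and $c'=u'\star t'$ with $u\R u'$ and $t\R t'$. If each
active side is related to its counterpart by compatibility, then
$c'\mapsto c_1'$ with $c_1\R c_1'$, and the induction hypothesis applies.

If not, we are in case (b), and an active side is, say, $t=e\sigma$, with
$t'=e'\sigma'$ and $\sigma\R\sigma'$. Every instance of $e$ has the sign of
$t$, so $u$ is not one, and $u\R u'$ holds by compatibility. Write $u=r\tau$
and $c_1=d\tau$ as in~\eqref{eq:generic}. Then $u'=r\tau'$ for an extension
$\tau'$ of $\sigma'$ with $\tau\R\tau'$. Since $d\tau\R d\tau'$, the induction
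hypothesis gives $d\tau'\Downarrow T$. By (b) we get
$(r\star e')\tau'\Downarrow T$, and this command is $c'$.

Suppose finally that $c=e\sigma$ and $c'=e'\sigma'$ by the second rule, so we
are in case (a). Since $e$ is a command, $e\sigma\R e\sigma'$ holds by
compatibility. By the case just treated, $e\sigma'\Downarrow T$, and hence
$e'\sigma'\Downarrow T$.
\end{proof}

\begin{corollary}\label{cor:standard}
$c\to^*T$ if and only if $c\Downarrow T$. Moreover, $c\sle c'$ implies
$c\sqsubseteq c'$.
\end{corollary}
\begin{proof}
Clearly $c\Downarrow T$ implies $c\to^*T$. By Lem.~\ref{lem:replace}(a),
$c\to c_1$ implies $c_1\sle c$. Since $T\Downarrow T$, the converse follows.
The second claim is then Lem.~\ref{lem:replace}(a).
\end{proof}

\begin{definition}[The theory]
Let $\leq$ be the least preorder on pure commands that is closed under pure
contexts and satisfies the following rules.
\begin{itemize}
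\item[] \textsc{Red.} If $c\mapsto c_1$, then $c_1\leq c$.
\item[] \textsc{Join.} If neither $t$ nor $s$ is a variable, and $c_1\leq c'$
  for every root step $t\star s\mapsto c_1$, then $t\star s\leq c'$.
\item[] \textsc{Ext.} If $s$ is not a variable, and $d\leq r\star s'$ for every
  challenge $(r,d)$ of $s$, then $x\star s\leq x\star s'$.
\end{itemize}
\end{definition}

By the first two rules, a cut between non-variables is the least upper bound
of its root reducts. In particular $c+d$ is the join of $c$ and $d$.

\begin{proposition}[Soundness]\label{prop:sound}
$c\leq c'$ implies $c\sle c'$.
\end{proposition}
\begin{proof}
Closure under contexts and \textsc{Ext} are the two cases of
Lem.~\ref{lem:replace}, and \textsc{Red} was noted above. For \textsc{Join},
substitution does not change the top constructors of $t$ and $s$. So an
evaluation of $(t\star s)\sigma$ begins with an instance of a root step of
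$t\star s$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $c$ be pure, with no infinite sequence of root steps. Then $c$ is a least
upper bound of $\Op(c)$ for $\leq$.
\end{lemma}
\begin{proof}
It is an upper bound by \textsc{Red}. Let $c'$ be another one. If $c$ is an
open cut, then $c\in\Op(c)$ and $c\leq c'$. Otherwise apply \textsc{Join} and
induction on the longest sequence of root steps.
\end{proof}

\begin{proposition}\label{prop:prime}
Every proof $c$ satisfies $c\leq\widehat c\leq c$.
\end{proposition}
\begin{proof}
We use induction on $|c|$. Let $x\star s\in\Op(c)$. The term $\widehat s$
arises from $s$ by replacing each maximal subcommand $d$ by $\widehat d$, and
$|d|<|c|$. So $x\star s\leq x\star\widehat s\leq x\star s$, by the induction
hypothesis and closure under contexts. Now $c$ is a least upper bound of the
commands $x\star s$, by Lem.~\ref{lem:open}, and $\widehat c$ is a least upper
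bound of the commands $x\star\widehat s$.
\end{proof}

\section{Simulation}\label{sec:sim}

In this section we compare prime forms by a terminating recursion. The
recursion substitutes patterns into them, so we work in a slightly larger
class.

Call a pure command {\em simple} if each cut in it is a sum or has a side
containing no $\mu$. Prime forms are simple. The {\em weight} of a command is
the pair consisting of its number of $\mu$'s and its size, not counting
witnesses. Weights are ordered lexicographically.

\begin{lemma}\label{lem:weight}
\quad
\begin{enumerate}
\item If $c$ is simple and $c\mapsto c_1$, then $c_1$ is simple and has smaller
  weight.
\item If $x\star s$ is simple and $(r,d)$ is a challenge of $s$, then $d$ is
  simple and has smaller weight than $x\star s$. If $x\star s'$ is simple, so
  is $r\star s'$.
\end{enumerate}
\end{lemma}
\begin{proof}
A step that opens a $\mu$ either chooses a summand or substitutes a term
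containing no $\mu$. This preserves simplicity and lowers the number of
$\mu$'s. A logical step passes to components, one of which contains no $\mu$,
and lowers the size without adding $\mu$'s. The second item follows by
inspection of the table, since patterns contain no $\mu$.
\end{proof}

\begin{definition}[Simulation]
For simple commands, $c\preccurlyeq c'$ is defined by recursion on the weight
of $c$. It holds if every $x\star s\in\Op(c)$ satisfies the following.
\begin{enumerate}
\item If $s$ is a variable, then $x\star s\in\Op(c')$.
\item Otherwise there is $x\star s'\in\Op(c')$ such that
  $d\preccurlyeq r\star s'$ for every challenge $(r,d)$ of $s$.
\end{enumerate}
\end{definition}

When $s=\mu y.d$ and $s'=\mu y.d'$, the second clause compares $d$ with
$y\star s'$, not just with $d'$. This accounts for the critical pair. A context
that runs $s'$ against some term cannot prevent that term from receiving $s'$
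instead.

\begin{proposition}\label{prop:sim}
The relation $\preccurlyeq$ is decidable, and $c\preccurlyeq c'$ implies
$c\leq c'$.
\end{proposition}
\begin{proof}
By Lem.~\ref{lem:weight}, the sets $\Op(c)$ and $\Op(c')$ are finite and
computable, and the recursion terminates. For the implication, use induction on
the weight of $c$. By Lem.~\ref{lem:open}, it suffices to show $x\star s\leq c'$
for $x\star s\in\Op(c)$. In the first clause this is \textsc{Red}. In the
second, the induction hypothesis and \textsc{Ext} give
$x\star s\leq x\star s'$, and \textsc{Red} gives $x\star s'\leq c'$.
\end{proof}

\section{Separation}\label{sec:sep}

In this section we turn a failure of simulation into a separating context. We
first record the failure as a finite experiment, and then implement the
experiment inside the calculus.

\subparagraph{Experiments}
An {\em experiment} is an expression
\[
  \varphi ::= x(r_1.\varphi_1,\dots,r_n.\varphi_n)\qquad(n\geq0),
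\]
where the {\em head} $x$ is a possibly indexed variable and each $r_i$ is a
pattern of the same sign as $x$. The variables of $r_i$ are {\em introduced}
there. Each variable is introduced at most once, and it may be a head only
inside the corresponding $\varphi_i$. For a pure command $c$, define
\[
  c\models x(r_1.\varphi_1,\dots,r_n.\varphi_n)
  \iff
  \text{some $x\star s\in\Op(c)$ has $r_i\star s\models\varphi_i$ for all $i$.}
\]
In the constructions below, introduced variables are always fresh for the
commands under consideration.

We first deal with cuts between two variables. For $x,z$ of opposite signs, put
\[
  \chi_0(x,z):=x(),\qquad \chi_{k+1}(x,z):=x(y.\chi_k(z,y)).
\]
By induction on $k$, we have $x\star z\models\chi_k(x,z)$, and
$\chi_{k+1}(x,z)$ implies $\chi_k(x,z)$.

\begin{lemma}\label{lem:axiom}
If $c$ is simple and $c\models\chi_k(x,z)$ for all $k$, then
$x\star z\in\Op(c)$.
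\end{lemma}
\begin{proof}
We use induction on the weight of $c$. Since $\Op(c)$ is finite, there is a
single $x\star s\in\Op(c)$ such that $y\star s\models\chi_k(z,y)$ for all $k$.
In particular, $\Op(y\star s)$ contains a cut with head $z$, and $z\neq y$.

If $s$ is not a $\mu$-abstraction, then $\Op(y\star s)=\{y\star s\}$, so $s=z$.
If $s=\mu y.d$, the cuts with head $z$ in $\Op(y\star s)$ belong to $\Op(d)$.
Hence $d\models\chi_k(z,y)$ for all $k$, and the induction hypothesis gives
$d\mapsto^*z\star y$. Therefore $x\star s\mapsto d\sub{y}{x}\mapsto^*z\star x$.
\end{proof}

\begin{lemma}\label{lem:experiment}
If $c,c'$ are simple and $c\not\preccurlyeq c'$, there is an experiment
$\varphi$ such that $c\models\varphi$ and $c'\not\models\varphi$.
\end{lemma}
\begin{proof}
We use induction on the weight of $c$. Choose $x\star s\in\Op(c)$ violating the
definition. If $s$ is a variable, take $\varphi=\chi_k(x,s)$ for some $k$ with
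$c'\not\models\chi_k(x,s)$. Such a $k$ exists by Lem.~\ref{lem:axiom}.

Otherwise let $x\star s'_1,\dots,x\star s'_n$ be the members of $\Op(c')$ with
head $x$. For each $j$ there is a challenge $(r_j,d_j)$ of $s$ with
$d_j\not\preccurlyeq r_j\star s'_j$. The induction hypothesis gives
$\varphi_j$ satisfied by $d_j$ and not by $r_j\star s'_j$. Since
$r_j\star s\mapsto d_j$, also $r_j\star s\models\varphi_j$. Take
$\varphi=x(r_1.\varphi_1,\dots,r_n.\varphi_n)$. Then $x\star s$ shows that
$c\models\varphi$, while $x\star s'_j$ fails the $j$-th condition.
\end{proof}

\subparagraph{Probes}
Fix an experiment $\varphi$. A {\em node} is an occurrence of a
subexperiment $\nu=x(r_1.\nu_1,\dots,r_n.\nu_n)$. Give each node its own
output symbol $f^\nu$ of arity $n$. For each variable $x$ that is a head in
$\varphi$ or is introduced in it, define a {\em probe}
\[
  p_x:=\mu b.\sum_{\nu=x(r_1.\nu_1,\dots,r_n.\nu_n)}
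       f^\nu(b\star r_1\sigma,\dots,b\star r_n\sigma),
\]
where $\sigma$ replaces each of these variables by its probe. An empty sum is a
fresh nullary output. If $x$ is indexed, the sum ranges over the nodes with
head $x[w]$ for any $w$, each $f^\nu$ is labelled by a fresh witness variable
$a$, and $\sigma(x)=(a)p_x$. The substitution $\sigma$ fixes all witness
variables.

This definition is well founded, because $p_x$ mentions only probes of
variables introduced strictly deeper than $x$. A probe has no free term
variables. Finally, put $T_\nu:=f^\nu(T_{\nu_1},\dots,T_{\nu_n})$, with the
label $w$ if the head of $\nu$ is $x[w]$.

\begin{lemma}\label{lem:probe}
For every node $\nu$ and pure command $c$, we have $c\sigma\Downarrow T_\nu$ if
and only if $c\models\nu$.
\end{lemma}
\begin{proof}
We use induction on $\nu=x(r_1.\nu_1,\dots,r_n.\nu_n)$, leaving labels
implicit. For any $s$, opening the probe and choosing a summand gives
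\[
  (x\star s)\sigma\;\mapsto^*\;
  f^\nu\bigl((r_1\star s)\sigma,\dots,(r_n\star s)\sigma\bigr).
\]
With the induction hypothesis, this proves the ``if'' direction.

Conversely, follow the root steps of an evaluation $c\sigma\Downarrow T_\nu$.
Probes are $\mu$-abstractions, so a root step of a command $c_1\sigma$, with
$c_1$ pure, is either an instance of a root step of $c_1$ or opens a probe
that stands for a side of $c_1$. Steps of the first kind never produce an
output at the root. So the evaluation reaches $(z\star s)\sigma$, with
$c\mapsto^*z\star s$, and opens the probe of $z$.

The remaining root steps can only choose a summand of that probe. The root of
the resulting tree therefore names a node whose head is $z$, and carries the
index of $z$ if there is one. Since the tree is $T_\nu$, the node is $\nu$ and
$z=x$. Thus $(r_i\star s)\sigma\Downarrow T_{\nu_i}$ for all $i$, and the
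induction hypothesis gives $r_i\star s\models\nu_i$.
\end{proof}

\begin{theorem}[Separation]\label{thm:sep}
Let $\Gamma\vdash c$ and $\Gamma\vdash c'$ be proofs with
$\widehat c\not\preccurlyeq\widehat{c'}$. There are a context $C$ and a tree
$T$ such that $\plug{C}{c}\to^*T$ and $\plug{C}{c'}\not\to^*T$. In the
first-order case, $\plug{C}{c}$ and $\plug{C}{c'}$ are typed.
\end{theorem}
\begin{proof}
Take $\varphi$ from Lem.~\ref{lem:experiment} for $\widehat c$ and
$\widehat{c'}$, and let $\sigma$ be as above. By Props.~\ref{prop:prime}
and~\ref{prop:sound} and Lem.~\ref{lem:probe}, we have
$c\sigma\Downarrow T_\varphi$ but not $c'\sigma\Downarrow T_\varphi$.

A cut with a probe does more than substitute it, since the probe may be opened
instead. We detect this with a fresh unary output $g$. Let $x_1,\dots,x_m$ be
the variables of $\Gamma$ in the domain of $\sigma$, and put
\[
  C:=p_{x_1}\star\mu x_1.\,g\bigl(p_{x_2}\star\mu x_2.\,g(\cdots
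     p_{x_m}\star\mu x_m.\,g(\Box)\cdots)\bigr),
  \qquad T:=g^m(T_\varphi).
\]
Opening a probe never yields a tree with root $g$. Hence, for $e\in\{c,c'\}$,
we have $\plug{C}{e}\Downarrow T$ if and only if
$e\sigma\Downarrow T_\varphi$. Cor.~\ref{cor:standard} gives the first claim.

For the second claim, let the {\em shape} of a first-order type be the result
of erasing its first-order terms. Shapes are unchanged by witness
substitution. Erasing witnesses in the typing rules gives a system that assigns
shapes to phrases, with one shape for all indices of an indexed variable. Root
steps preserve this assignment, and $\widehat c,\widehat{c'}$ are typable in it
under the shapes of $\Gamma$.

Suppose that $x\star s$ and $x\star s'$ are typable in this system, and let
$(r,d)$ be a challenge of $s$. The variables of $r$ can be given shapes so that
$r$ has the shape of $x$, and then $d$ and $r\star s'$ are typable. Likewise,
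in $\chi_{k+1}(x,z)$ we give $y$ the shape of $x$. Following the proof of
Lem.~\ref{lem:experiment}, we thus assign shapes to the variables of $\varphi$
so that each pattern has the shape of the head of its node.

We claim that $p_x$ has every type $P$ with the shape of $x$. Use induction on
the definition of probes. Give $b$ the type $P^\sim$. It suffices to give the
type $P$ to each $r_i\sigma$. If $r_i$ is a variable, this is the induction
hypothesis. Otherwise the typing rule for its constructor asks for probes at
types with the shapes of the variables of $r_i$, and the induction hypothesis
provides them. The eigenvariable condition is met by renaming the bound
variable. In particular, $p_{x_i}$ has the type that $\Gamma$ assigns to $x_i$.
\end{proof}

\begin{theorem}[Identity of classical proofs]\label{thm:main}
For proofs $\Gamma\vdash c$ and $\Gamma\vdash c'$, in first-order or
second-order logic, the following are equivalent.
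\begin{enumerate}
\item \textsf{\textup{Observation.}} $c\sqsubseteq c'$.
\item \textsf{\textup{Simulation.}} $\widehat c\preccurlyeq\widehat{c'}$.
\item \textsf{\textup{Derivability.}} $c\leq c'$.
\end{enumerate}
In first-order logic they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item \textsf{\textup{Typed observation.}} $\plug{C}{c}\to^*T$ implies
  $\plug{C}{c'}\to^*T$, for every tree $T$ and every $C$ such that both
  commands are typed.
\end{enumerate}
These conditions are decidable, and they depend only on the $\PRK$ normal forms
of $c^\circ$ and $c'^\circ$.
\end{theorem}
\begin{proof}
If (2) holds, then $c\leq\widehat c\leq\widehat{c'}\leq c'$ by
Props.~\ref{prop:prime} and~\ref{prop:sim}, which is (3). Next, (3) implies (1)
by Prop.~\ref{prop:sound} and Cor.~\ref{cor:standard}, and (1) implies (4). By
Thm.~\ref{thm:sep}, (1) implies (2), and so does (4) in the first-order case.
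To decide (2), normalize in $\PRK$, read back, and apply Prop.~\ref{prop:sim}.
\end{proof}

Separation does not depend on having extended the logic with outputs.

\begin{corollary}\label{cor:pure}
If $c,c'$ are first-order proofs under the same $\Gamma$ and
$c\not\sqsubseteq c'$, there is a typed context $C'$ without outputs such that
some cut-free form of $\plug{C'}{c}$ is not a cut-free form of $\plug{C'}{c'}$.
\end{corollary}
\begin{proof}
Fix a closed formula $B$ and a fresh hypothesis $z:B^\oplus$. In the $C$ and
$T$ of Thm.~\ref{thm:sep}, replace each $f_w(c_1,\dots,c_n)$ by
\[
  k_f\star\pair{w}{\pair{\mu\_.c_1}{\cdots\pair{\mu\_.c_n}{z}\cdots}},
\]
with a fresh hypothesis $k_f:(\exists a.(B\land\cdots\land B))^\ominus$. Omit
the quantifier if there is no label. This encoding is injective and commutes
with the substitutions performed by reduction, which never affect $k_f$ or
$z$. The new cuts have no root steps. So reductions correspond step by step,
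and the encoding of $T$ is the required cut-free form.
\end{proof}

\begin{example}
Let $c=x_1\star z$ and $d=x_2\star z$ be the two axiom proofs of $A,A\vdash A$,
and let $x,k$ be further hypotheses.
\begin{enumerate}
\item The proofs $c$ and $d$ are incomparable, and $c+d$ is strictly above
  both. So Lafont's example causes no collapse. The proofs $n_0=c$ and
  $n_{j+1}=k\star\Neg(\mu\_.n_j)$ form an infinite antichain.
\item The proofs $x\star\mu\_.c$ and $c$ have the same cut-free forms, but the
  experiment $x()$ separates them.
\item The proof $x\star\mu\_.(c+d)$ is strictly above
  $(x\star\mu\_.c)+(x\star\mu\_.d)$, as shown by the experiment
  $x(y_1.x_1(),\,y_2.x_2())$.
\item For $s=\mu y.e$ we have $x\star\mu y.(e+y\star s)\approx x\star s$, by
  \textsc{Ext}. So equivalent proofs need not have prime forms that are equal
  up to the order and repetition of summands.
\end{enumerate}
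\end{example}

\section{Conclusion}\label{sec:concl}

We have determined the identity of proofs induced by unrestricted classical cut
elimination when finite trees are observed. It is symmetric, non-trivial and
{\bf decidable}, and three rules {\bf axiomatize} it (Thm.~\ref{thm:main}). It
plays the role that $\beta\eta$-equality plays for the simply typed
$\lambda$-calculus. The confluent calculus $\PRK$ supplies the normal forms,
and it retains {\bf every cut-free form} of a proof (Thm.~\ref{thm:lossless}).

\subparagraph{Related work}
Our calculus is the common core of Barbanera and Berardi's symmetric
calculus~\cite{BB} and Wadler's dual calculus~\cite{Wadler}. It has the
critical pair of Curien and Herbelin's
$\bar\lambda\mu\tilde\mu$~\cite{CH}, which also appears in Urban and Bierman's
system~\cite{UB}.

The closest precedent for Section~\ref{sec:prk} is the work of
Laird~\cite{Laird}, who simulates symmetric cut elimination by combining
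double-negation translations with a non-deterministic choice. The operator
$\bowtie$ and the normalization theorem that we use are due to Barenbaum and
Freund~\cite{BF21,BF23}. Their weak types satisfy the defining equation of
hyperfunctions~\cite{LKS}. Grammars and recursion schemes have been used to
describe the Herbrand disjunctions produced by non-confluent cut
elimination~\cite{HS,AHL}. These describe the results of a proof, while
Thm.~\ref{thm:main} compares proofs in all contexts.

F\"uhrmann and Pym~\cite{FP} read cut elimination as an inequality, in
order-enriched categories; see also~\cite{BHRU}. Other symmetric notions of
identity are based on graph invariants of proofs~\cite{LS,Massaioli}. We are
not aware of an earlier decision procedure or complete axiomatization for the
contextual preorder of an unrestricted classical calculus. For Parigot's
$\lambda\mu$-calculus, David and Py~\cite{DP} showed that B\"ohm's separation
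property fails.

Several of our techniques are standard. The relation $\sle$ follows Mason and
Talcott~\cite{MT}, and Lem.~\ref{lem:replace} is proved in the style of
Howe~\cite{Howe}. The relation $\preccurlyeq$ is a normal form
simulation~\cite{Lassen}, and experiments are Hennessy--Milner
formulas~\cite{HM}. The features specific to the critical pair are the open
cuts $x\star\mu y.d$, the comparison of $d$ with $y\star s'$, and the outputs
that reveal which side of a cut was opened.

\subparagraph{Future work}
For second-order logic, our separating contexts may be untyped, because a probe
may inspect a term whose type is hidden by an existential quantifier. We have
not settled the decidability of the preorder given by typed second-order
contexts, where representation independence should play a part.

We treat implication only through $\neg$ and $\lor$. A primitive implication
would require patterns whose variables are indexed by terms.

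Finally, the observation matters. Like $\eta$-equality, our equivalence may
relate proofs with different cut-free forms, such as $k\star\Neg z$ and
$k\star\Neg(\mu y.\,y\star z)$. It would be interesting to characterize the
finer congruence that observes all cut-free forms literally, and the coarser
one that observes only nullary outputs.

\end{document}
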